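# Exact Design of Scale Free Subnetworks and Its Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** The degree of a subnetwork is the number of edges leaving it. Costa (cond-mat/0502156) partitioned a random network into subnetworks whose degrees follow a power law approximately and on average. We show that the degree of every subnetwork can be prescribed exactly, in a wide class of sparse networks. For Erdős–Rényi networks and heavy-tailed targets with large mean and no macroscopic entry, we determine asymptotically which targets are possible. The answer depends only on the sum of the target, and a band of forbidden sums opens when the mean node degree $\lambda$ exceeds about $1.71$. For $\lambda\ge 3/2$, a pure power law $k^{-\gamma}$, $k\ge1$, can be obtained without internal edges below, and not above, a critical exponent given by $\zeta(\gamma_c-1)=e^{\lambda}$. For random regular networks we obtain a sharp criterion for any number of subnetworks. An exchange dynamics completes each design in $O(N\log N)$ steps.

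## I. Introduction

The random networks of Erdős and Rényi [1] have narrowly distributed node degrees, whereas many real networks are scale free [2]. The distinction depends on what is taken as a node. When nodes are grouped into subnetworks, each group has a degree of its own, namely the number of edges joining it to the other groups [3]. These degrees may be broadly distributed even if the underlying network is homogeneous.

Costa [4] used this freedom for design, by choosing the size of each subnetwork so that its expected degree is close to the desired one. The actual degree is then binomial, and equals a prescribed large value $k$ with probability only $O(k^{-1/2})$. Moreover, nearly all edges end up between subnetworks, so the sum of the degrees cannot be chosen. Kalisky *et al.* [5] found the exponent $5/2$ by merging critical percolation clusters, and multiscale renormalization [6,7] describes the ensembles obtained by merging blocks of nodes. These works concern distributions. They do not decide whether a given list of degrees can be produced in a given network.

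The nearest combinatorial results concern partitions without internal edges. The Hajnal–Szemerédi theorem [8] and its recent skewed version [9] prescribe the sizes of the parts, and Ref. [10] balances their weights approximately. Edwards [11] studied when the parts can be made to form a complete graph. Our arguments adapt the switching method of Sauer and Spencer [12], and they keep a flexible reserve for the last step, as in the absorption method [13]. The cost of breaking a sparse random graph into small pieces is known from work on dismantling and modularity [14,15].

Here we treat design as an exact problem. Theorem 1 gives a construction for general networks. Theorems 2 and 3 give matching possibility and impossibility results for the Erdős–Rényi networks of [4], and Theorem 4 does so for random regular networks. Theorem 5 concerns the dynamics. To our knowledge, these are the first sharp conditions for this problem.

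## II. Basic Concepts

Let $\Gamma$ be a simple network with $N$ nodes and $M$ edges. A *leaf* is a node of degree one. The *cyclomatic number* $\beta$ is the number of edges outside a spanning forest. The *volume* of a set of nodes is the sum of their degrees.

Partition the nodes into subnetworks $c_1,\dots,c_n$, which, as in [4], need not be connected. The degree $k(c_i)$ is the volume of $c_i$ minus twice its number of internal edges. The *weight* of the partition is the number of edges between different parts. Contracting each part and discarding its internal edges gives a loopless multigraph, called the *subsumption* in [4].

A *target* is a list of integers $k_1\ge\dots\ge k_n\ge1$ with even sum $2w$. We write $K=k_1$. The target is *realizable* if some partition has $k(c_i)=k_i$ for every $i$. Such a partition has weight $w$, so $w\le M$ is necessary.

A *power law target* with exponent $\gamma>0$ and lower cutoff $k_0$ has histogram

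$$h(k)\in\{\lfloor Ak^{-\gamma}\rfloor,\ \lfloor Ak^{-\gamma}\rfloor+1\},\qquad k_0\le k\le A^{1/\gamma},\tag{1}$$

and no other entries. The freedom in rounding serves to adjust $w$.

Our designs first cut $\Gamma$ into small *pieces*, whose subsumption we call $H$. The nodes of $H$ are then distributed into groups of volumes $k_1,\dots,k_n$. If no edge of $H$ lies inside a group, the target has been realized. Call a node of $H$ *common* if at least $4K$ nodes of $H$ have its degree. Call two nodes of equal degree *partners* if neither has a neighbour in the group of the other.

**Lemma 1.** *Let the groups have volumes $k_1,\dots,k_n$. For a node $u$ of positive degree, at most $2K$ nodes of the same degree are not partners of $u$. If every internal edge has a common end, all internal edges can be removed without changing the volumes.*

*Proof.* Let $u$ have degree $p$. Its neighbours lie in at most $p$ groups, each holding at most $K/p$ nodes of degree $p$. This excludes at most $K$ nodes. The group of $u$ has volume at most $K$, so at most $K$ nodes have a neighbour in it. Hence a common end of an internal edge has a partner. Exchanging the two preserves the volumes, removes that internal edge and creates none. Repeat until none is left. ∎

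The next lemma is used to fill the groups exactly.

**Lemma 2.** *Let $p,q\ge1$, and let each of $r_1,\dots,r_n$ be a nonnegative integer combination of $p$ and $q$. Suppose $\sum r_i=pX+qY$ with integers $X\ge(q-1)n$ and $Y\ge(p-1)n$. Then $r_i=px_i+qy_i$ for nonnegative integers with $\sum x_i=X$ and $\sum y_i=Y$.*

*Proof.* Take each $x_i$ minimal, so that $x_i\le q-1$ and $\sum x_i\le X$. With $g=\gcd(p,q)$, we have $X-\sum x_i=tq/g$ and $\sum y_i-Y=tp/g$ for an integer $t\ge0$. If $t>0$, then $\sum y_i>(p-1)n$, so some $y_i\ge p$. Replacing $(x_i,y_i)$ by $(x_i+q/g,\ y_i-p/g)$ lowers $t$ by one. ∎

Fix $D\ge2$ and call nodes of degree above $D$ *hubs*. Let $f(D,L)$ be the least number of edges whose deletion isolates every hub and leaves no component with more than $L$ nodes. For every integer $\ell\ge1$,

$$f(D,D\ell)\le\beta+\mathrm{vol}(\text{hubs})+N/\ell.\tag{2}$$

To see this, keep a spanning forest, delete the edges at hubs, and root each tree. Repeatedly cut off a deepest subtree having at least $\ell$ nodes. Each such subtree has at most $1+D(\ell-1)\le D\ell$ nodes, and there are at most $N/\ell$ cuts.

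We say that the hubs *fit with margin $m$* if they can be distributed among the $n$ groups so that no two adjacent hubs share a group and group $i$ receives volume at most $k_i-m$. When there are no hubs, this only says that every $k_i\ge m$.

## III. Scale Free by Exact Design

### A. General networks

**Theorem 1.** *For all integers $D,L\ge2$ and every $\varepsilon>0$ there is $\delta>0$ with the following property. Let $\Gamma$ have at most $N$ nodes, and let a target satisfy $n\le\delta N$, $K\le\delta N$ and $w\ge f(D,L)+\varepsilon N$. The target is realizable in each of these cases.*

*(A) $\Gamma$ has at least $\varepsilon N$ leaves, $w\le M$, and the hubs fit with margin $m=0$.*

*(B) $w\le M-\varepsilon N$, and the hubs fit with margin $m=2D^3$. In addition, either all node degrees and all $k_i$ are even, or at least $\varepsilon N$ edges join two non-hubs of which at least one has odd degree.*

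*Proof.* Since $1\le n\le\delta N$, we may assume that $N$ is large. Put $R=\lfloor\varepsilon N/(8D^5)\rfloor$.

*Step 1: a reserve.* At most $f(D,L)\le M-\varepsilon N$ edges meet hubs, so at least $\varepsilon N$ edges join non-hubs. At least $\varepsilon N/D^2$ of them have the same pair of end degrees $(a,a')$. In the odd alternative of (B) we can take $a$ odd. Choosing these edges greedily, each choice excluding at most $2D^2$ of them, gives an induced matching with at least $\varepsilon N/(2D^4)$ edges.

The reserve consists of $R$ pieces of degree $p$ and $R$ pieces of degree $q$.

In case (A) these pieces are $2R$ leaves, so $p=q=1$.

In case (B) we use $R(a+2)$ matching edges. A piece of the first kind is the $a$-end of one edge. A piece of the second kind consists of one whole edge, the $a'$-ends of $a-1$ other edges, and the $a$-end of one more. Thus

$$p=a,\qquad q=a(a'+2)-2,\qquad \gcd(p,q)=\gcd(a,2),\qquad pq\le2D^3.$$

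In either case, at least $D$ matching edges avoid the reserve. We set $D$ of them aside as two-node pieces, called *adjusters*.

*Step 2: pieces of weight exactly $w$.* Start from the components in the definition of $f(D,L)$, and extract the reserve pieces and the adjusters. What remains of each component is a piece. At most $R(D+3)+2D$ nodes are extracted, each adding at most $D$ to the weight. The weight is therefore at most $f(D,L)+\varepsilon N\le w$.

Now detach single nodes, one at a time, from pieces other than the reserve and the adjusters. Each move adds at most $D$ to the weight. Continued to the end, this would give weight $M-D$ in case (A) and $M-D-R$ in case (B). Both are at least $w-D$, so we can stop at a weight in $[w-D,w]$. Splitting an adjuster adds exactly one, so we can reach $w$.

Let $H$ be the subsumption of these pieces. Its volume is $2w$. Apart from hubs and the reserve, its nodes have degree at most $DL$.

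*Step 3: placing the pieces outside the reserve.* Place the hubs as in the hypothesis. The *vacancy* of group $i$ is $k_i$ minus its current volume. Put the other non-reserve pieces, one by one, into a group that contains no neighbour of the piece and whose vacancy will remain at least $m$.

Groups containing a neighbour have total vacancy at most $DLK$. Groups with too little room have total vacancy at most $n(DL+m)$. The total vacancy is at least $(p+q)R$, because the reserve is still unplaced. For small $\delta$ this exceeds $DLK+n(DL+m)$, so a suitable group always exists.

*Step 4: filling.* The vacancies now sum to $pR+qR$. Each is a nonnegative combination of $p$ and $q$. This is trivial in case (A). In case (B), each vacancy is at least $pq$ and divisible by $\gcd(p,q)$, since in the even alternative all pieces have even degree.

For small $\delta$ we have $R\ge n\max(p,q)$ and $R\ge4K$. By Lemma 2 the reserve fills all groups exactly. Every internal edge then has an end in the reserve, and that end is common. Lemma 1 finishes the proof. ∎

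Consider, for example, any network of maximum degree $D$ with a positive fraction of odd nodes. By (2), every target with entries at least $2D^3$, with $n$ and $K$ at most $\delta N$, and with

$$\beta+\varepsilon N\le w\le M-\varepsilon N$$

is realizable. No randomness is needed. If the network is also planar, the separator theorem [16] gives $f(D,L)\le\varepsilon N/2$ for large $L$, and the window extends down to $\varepsilon N$.

### B. Random networks and the forbidden band

Let $\Gamma$ now be an Erdős–Rényi network with edge probability $\lambda/N$, for fixed $\lambda>1$. We write *whp* for "with probability tending to one as $N\to\infty$". Let $\mu<1$ solve $\mu e^{-\mu}=\lambda e^{-\lambda}$, and put

$$\sigma_-=\frac{\mu^2}{2\lambda},\qquad \sigma_+=\frac\lambda2-1+\frac\mu\lambda-\frac{\mu^2}{2\lambda}.\tag{3}$$

Let $\Gamma_1$ be the giant component, with $N_1$ nodes and $M_1$ edges. Let $\Gamma_0$ be the rest of the network, with $M_0$ edges. The following four facts hold whp.

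**(F1)** $M_0=\sigma_-N+o(N)$ and $M_1-N_1=\sigma_+N+o(N)$. The cyclomatic number of $\Gamma_0$ is $o(N)$. Both $\Gamma_0$ and $\Gamma_1$ have $\Theta(N)$ leaves. These facts are classical [1,17].

**(F2)** For each $\eta>0$ there is $\delta>0$ such that deleting any $\delta N$ edges leaves a component containing all but at most $\eta N$ nodes of $\Gamma_1$. This is the stability theorem for the giant component [18,19].

**(F3)** For each $\theta>0$ there is $\eta>0$ such that every set of $s\le\eta N$ nodes spans at most $(1+\theta)s$ edges. Indeed, the expected number of exceptions of size $s$ is at most $(eN/s)^s(e\lambda s/2N)^{(1+\theta)s}$. For small $\eta$, the sum of these terms tends to zero.

**(F4)** $\sum_ve^{5\deg v}\le CN$ for a constant $C=C(\lambda)$. This follows from Chebyshev's inequality. The terms have bounded mean and variance, and their covariances are $O(1/N)$ because two degrees share only one potential edge. Consequently $\sum_v(\deg v)^2\le CN$, all degrees are at most $\frac12\ln N$, and the nodes of degree at least $y$ have volume at most $CNe^{-4y}$.

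To accommodate the hubs, we ask that the tail of the target be no lighter than exponential:

$$\sum_{i\ge3,\ k_i\ge x}k_i\ \ge\ Ne^{-x}\qquad\text{for all integers }x\in[1/\varepsilon,\ \ln N].\tag{4}$$

**Theorem 2.** *For all $\lambda>1$ and $\varepsilon>0$ there is $\delta>0$ such that whp the following holds simultaneously for all targets with $K\le\delta N$.*

*(i) If $(\sigma_-+\varepsilon)N\le w\le(\sigma_+-\varepsilon)N$, the target is not realizable.*

*(ii) If $n\le\delta N$, condition (4) holds, and either $\varepsilon N\le w\le M_0$ or $(\sigma_++\varepsilon)N\le w\le M$, the target is realizable.*

*Proof.* (i) Choose $\eta$ so that (F3) holds with $\theta=\varepsilon/2$ and $\sqrt{C\eta}\le\varepsilon/2$. Take $\delta$ from (F2), and suppose that a partition realizes the target. If we delete the edges leaving one subnetwork, the component given by (F2) lies entirely inside or entirely outside it. So each subnetwork contains either at most $\eta N$ nodes of $\Gamma_1$, or all but at most $\eta N$ of them.

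Suppose some subnetwork is of the second kind. Every cut edge of $\Gamma_1$ then meets a set of at most $\eta N$ nodes. By Cauchy–Schwarz and (F4), this set has volume at most $\sqrt{C\eta}\,N$. Hence $w\le M_0+\varepsilon N/2<(\sigma_-+\varepsilon)N$.

Otherwise, (F3) shows that at most $(1+\theta)N_1$ edges of $\Gamma_1$ are internal. Hence $w\ge M_1-N_1-\theta N>(\sigma_+-\varepsilon)N$.

(ii) Choose $D\ge\max(2,1/\varepsilon)$ so large that $Ce^{-4D}\le\varepsilon/8$, that $e^{2D}>6C$, and that (F3) with $\theta=1/4$ applies to the set of hubs. Take $\ell\ge8/\varepsilon$.

In the upper range of $w$ we apply Theorem 1(A) to $\Gamma$. In the lower range we apply it to $\Gamma_0$, and afterwards add $\Gamma_1$ to any subnetwork, which changes no degree. In both cases (2), (F1) and (F4) give $w\ge f(D,D\ell)+\varepsilon N/2$, and there are $\Theta(N)$ leaves. It remains to fit the hubs.

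By (F3), every nonempty set of hubs contains a node with at most two neighbours in that set. The hubs can therefore be properly coloured with three colours. Hubs of colour $r$ will go to the groups with $i\equiv r\pmod3$.

For each $i\ge3$, one of the indices $i-2,i-1,i$ is congruent to $r$, and its entry is at least $k_i$. Each index is used in this way at most three times. By (4), the entries $k_i\ge x$ with $i\equiv r$ thus sum to at least $Ne^{-x}/3$.

Insert the hubs of colour $r$ in decreasing order of degree. Suppose that a hub of degree $y$ finds no room. Then every group of this family with $k_i\ge2y$ is more than half filled by nodes of degree at least $y$. Since $1/\varepsilon\le2y\le\ln N$, this implies $CNe^{-4y}\ge Ne^{-2y}/6$, contradicting $e^{2D}>6C$. ∎

As $\lambda$ increases from 1, $\sigma_-$ decreases from $1/2$. The limiting cyclomatic density $\sigma_+$ cannot decrease when edges are added, and it goes from 0 to infinity. The two cross once, where

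$$\lambda^2-2\lambda+2\mu(1-\mu)=0,\qquad\text{that is,}\quad\lambda\approx1.71.$$

Below this value the two allowed ranges overlap. Above it they are separated by a forbidden band. For $\lambda=2$, the mean degree used in [4], the band is approximately $0.041<w/N<0.162$. Weights in the band are too large to leave the giant component intact and too small to fragment it.

**Corollary.** *Fix $\lambda>1$, $\gamma>0$ and $\varepsilon_0>0$. Let $k_0=1$ if $\gamma\le2$, and let $k_0$ be a sufficiently large constant if $\gamma>2$. Then whp every power law target (1) with $\varepsilon_0N\le w\le M_0$ or $(\sigma_++\varepsilon_0)N\le w\le M$ is realizable. None with $(\sigma_-+\varepsilon_0)N\le w\le(\sigma_+-\varepsilon_0)N$ is realizable.*

*Proof.* In the range of (1), $h(k)$ lies between $Ak^{-\gamma}/2$ and $2Ak^{-\gamma}$. Every value from $k_0$ to $K$ occurs, so $K=O(\sqrt N)$. Also $2w\le2AK^2\le2(K+1)^{\gamma+2}$, so $K$ is at least a positive power of $N$.

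For $k_0\le x\le\ln N$, the entries below $x$ sum to at most $2Ax^2$, and those equal to $x$ sum to at least $Ax^{1-\gamma}/2$. The entries of size at least $x$ therefore sum to at least $2w/(1+4x^{1+\gamma})$, a bound that also holds for $x<k_0$. This gives (4) for some $\varepsilon\le\varepsilon_0$ independent of $k_0$.

Finally, if $\gamma\le2$ the mean entry diverges, so $n=o(N)$. If $\gamma>2$, then $n\le2M/k_0\le\delta N$ for large $k_0$. Theorem 2 applies. ∎

### C. The critical exponent

The corollary leaves open the power laws with $\gamma>2$ that start at $k_0=1$. We settle them for $w=M$, when every edge joins two subnetworks. This is the exact counterpart of the construction in [4].

**Theorem 3.** *Let $\lambda\ge3/2$ and $\gamma>2$, and consider the power law targets with $k_0=1$ and $w=M$. If $\zeta(\gamma-1)>e^\lambda$, then whp all of them are realizable. If $\zeta(\gamma-1)<e^\lambda$, then whp none is.*

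*Proof.* Summing (1) gives $A=\lambda N/\zeta(\gamma-1)+o(N)$, and so $K=o(N)$. Let $\nu_k$ be the number of nodes of degree $k$. For fixed $k$, $\nu_k/N$ converges in probability to $e^{-\lambda}\lambda^k/k!$. Therefore

$$\frac{\nu_k}{h(k)}\to r(k)=\rho\,\frac{\lambda^{k-1}k^\gamma}{k!},\qquad\rho=\zeta(\gamma-1)e^{-\lambda}.$$

Without internal edges, a subnetwork of degree one must contain a leaf. If $\rho<1$, there are too few leaves.

Now let $\rho>1$. The ratio $r(k+1)/r(k)=\lambda(1+1/k)^\gamma/(k+1)$ decreases strictly to zero. Also $r(1)>1$ and $r(5)>(3/2)^4\cdot25/120>1$. Hence there is $j\ge5$ such that $r(k)>1$ for $k<j$, $r(j)\ge1$, and $r(k)<1$ for $k>j$. Whp $\nu_k\le h(k)$ for all $k>j$ at once, because for large $k$ (F4) gives $\nu_k\le CNe^{-5k}\le Ak^{-\gamma}$.

For each $k\ge1$, form $\min(\nu_k,h(k))$ groups consisting of a single node of degree $k$. All remaining nodes have degree at most $j$. All remaining entries of the target are at least $j$, and only $o(N)$ of them equal $j$. Their number is thus

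$$n'\le A\sum_{k>j}k^{-2}+o(N)\le A/j+o(N).$$

Let $X$ and $Y$ count the remaining nodes of degrees 2 and 3. Up to terms $o(N)$,

$$X\ge A\Big(\frac\lambda2-\frac14\Big)\ge\frac A2,\qquad Y\ge A\Big(\frac{\lambda^2}6-\frac19\Big)\ge\frac A4.$$

Put the other remaining nodes, one by one, into any of the $n'$ groups whose vacancy will remain at least 2. If some node could not be placed, the total vacancy would be at most $(j+1)n'\le6A/5+o(N)$. But the total vacancy is at least $2X+3Y\ge7A/4-o(N)$, so all these nodes are placed.

Every vacancy is now a combination of 2 and 3. Since $X\ge2n'$ and $Y\ge n'$, Lemma 2 fills the groups exactly. Internal edges join only nodes of degree at most $j$. These nodes are common because $K=o(N)$, so Lemma 1 applies with $H=\Gamma$. ∎

For $\lambda=2$ the critical exponent is $\gamma_c\approx2.15$. For large $\lambda$, the pole of $\zeta$ gives $\gamma_c-2\sim e^{-\lambda}$.

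### D. Random regular networks

For a uniformly random $d$-regular network with fixed $d\ge3$, the restriction on $n$ can be dropped for general weights. A set of $s$ nodes inducing a forest with $t$ trees has degree

$$k=(d-2)s+2t,\qquad1\le t\le s.\tag{5}$$

Call $s$ *admissible* for $k$ if (5) has an integer solution $t$. Equivalently, $k/d\le s\le(k-2)/(d-2)$ and $ds\equiv k\pmod2$. Consecutive admissible sizes differ by 2 if $d$ is odd and by 1 if $d$ is even. Let $s^-(k)$ and $s^+(k)$ be the least and greatest of them, and put $S^\pm=\sum_is^\pm(k_i)$.

We use the following known facts, which hold whp.

- The network has a Hamilton cycle [20].
- Only $o(N)$ nodes lie on cycles shorter than any fixed length [17].
- Every set of $s\le N/2$ nodes has degree at least $\alpha s$, for a constant $\alpha>0$ [21].
- For each $\theta>0$ there is $\eta>0$ such that every set of $s\le\eta N$ nodes has degree at least $(d-2-\theta)s$ [21].

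**Theorem 4.** *For all $d\ge3$ and $\varepsilon>0$ there is $\delta>0$ such that whp the following holds for every target with $K\le\delta N$ and $w\ge\varepsilon N$ whose entries all have admissible sizes. The target is realizable if $S^-\le N\le S^+-\varepsilon N$. It is not realizable if $N<S^-$ or $N>S^++\varepsilon N$.*

*Proof.* Suppose first that the target is realized. A subnetwork with $s$ nodes and degree $k$ has $k\le ds$ and $k\equiv ds\pmod2$. So $s\ge s^-(k)$, and $N\ge S^-$.

No subnetwork has more than $N/2$ nodes. Otherwise its complement would have at most $K/\alpha$ nodes, giving $w\le dK/\alpha<\varepsilon N$. Every subnetwork thus has $s\le K/\alpha\le\eta N$, where $\eta$ corresponds to $\theta=\varepsilon/6$.

If a subnetwork induces a forest, then $s\le s^+(k)$. In general $s\le k/(d-2)+\theta s\le s^+(k)+4+\theta s$. At most $\theta N+o(N)$ subnetworks contain a cycle, since each of them has more than $1/\theta$ nodes or contains a short cycle. Summing gives $N\le S^++5\theta N+o(N)\le S^++\varepsilon N$.

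For the construction, fix an integer $L\ge\max(d,2d/\varepsilon)$. We first choose admissible sizes $s_i$ with $\sum s_i=N$ and $s_i\le Lt_i$, where $t_i$ is given by (5).

The size $s^-(k)$ satisfies $s\le Lt$, because it has $t>s-d$ and $t\ge1$. Each step down from $s^+(k)$ lowers $s$ by at most 2 and raises $t$ by at least 1, and $s\le Lt$ holds once $t\ge k/L$. So the greatest admissible size with $s\le Lt$ is at least $s^+(k)-2k/L$. Since $\sum k_i\le dS^-\le dN$, these greatest sizes sum to at least $S^+-\varepsilon N\ge N$. Raising the sizes step by step from $s^-$, we reach the sum $N$. For odd $d$ the parity is correct, because $N$ and $S^-$ are both even.

Group $i$ will consist of $t_i$ induced paths. Of these, $\lfloor t_i/2\rfloor$ are single nodes. The others share the remaining nodes as evenly as possible, so each has at most $2L$ nodes. Since $t_i-1\ge(s^+(k_i)-s_i)/2$, at least $\varepsilon N/4$ single nodes are required in all.

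Call a path with two or more nodes *rare* if its length is required fewer than $4K$ times. Rare paths contain at most $16L^2K$ nodes in total. Mark the nodes lying on cycles of length at most $2L$, and mark the neighbours of each rare path once it is laid.

Lay the paths with two or more nodes consecutively along a Hamilton cycle. Whenever the next path would contain a marked node, lay a single node instead and try again. Each marked node causes at most $2L$ such insertions. For small $\delta$, their number is at most $2L(16dL^2K+o(N))<\varepsilon N/4$, so the supply of single nodes suffices. The nodes left at the end are also taken singly.

All these paths are induced, so by (5) group $i$ has volume $k_i$ in their subsumption $H$. Rare paths are pairwise nonadjacent, and all other pieces are common. Lemma 1 completes the design. ∎

For $d=3$, every $k\ge3$ has admissible sizes, with $s^-(k)=k-2\lfloor k/3\rfloor$ and $s^+(k)=k-2$. The criterion becomes

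$$\langle k\rangle-2\langle\lfloor k/3\rfloor\rangle\ \le\ N/n\ \le\ \langle k\rangle-2,$$

where the averages are taken over the target and the upper bound holds up to the stated margin. It applies to power laws of any exponent on $k\ge3$.

## IV. Scale Free by Exchange Dynamics

Each construction above ends with groups of the correct volumes in which every internal edge has a common end. From such a state, the design can be completed by a random process. At each step, choose a node $u$ of $H$ uniformly, and then a node $v$ uniformly among those of the same degree. Exchange their groups if they are partners. A move needs only the groups of the two nodes and of their neighbours.

**Theorem 5.** *After $t$ steps,*

$$\mathbb E\sum_{i=1}^n|k(c_i)-k_i|\le2M\Big(1-\frac1{2N}\Big)^t.\tag{6}$$

*For every $z>0$, with probability at least $1-e^{-z}$, all subnetworks have exactly their target degrees at all times $t\ge2N(\ln M+z)$.*

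*Proof.* Let $I_t$ be the number of edges of $H$ inside groups. Volumes are conserved, so the sum in (6) equals $2I_t$. No move creates an internal edge, so every internal edge continues to have a common end.

Suppose that $u$ is common and meets $I(u)>0$ internal edges. By Lemma 1, $v$ is a partner with probability at least $1/2$, and the exchange then removes all $I(u)$ edges. The sum of $I(u)$ over common nodes is at least $I_t$, and $H$ has at most $N$ nodes. The expected decrease in one step is therefore at least $I_t/(2N)$.

Together with $I_0\le M$, this proves (6). The last claim follows from Markov's inequality, since $I_t$ is a nonincreasing integer. ∎

In a $d$-regular network with $N\ge4K$, for instance, the process can start from any partition with sizes $k_i/d$. In Theorem 3 it exchanges individual nodes of $\Gamma$.

## V. Concluding Remarks

The approximate design of [4] can be made exact for every subnetwork at once, and it extends to networks that are not random. Exactness also exposes limits that are invisible in averages. In Erdős–Rényi networks, the giant component must be either kept almost whole or fragmented, which produces the forbidden band. The supply of leaves bounds the exponent of a pure power law without internal edges.

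Several cases remain open. Theorems 2 and 4 do not resolve the margins of width $\varepsilon N$ at their thresholds. For Erdős–Rényi networks, targets of small mean are constructed only in the setting of Theorem 3. Targets whose largest entry is a large fraction of $N$ include the maximum cut problem and need other methods. We have not required the subnetworks to be connected. Finally, our dynamics differs from the preferential rule proposed in [4], about whose long-time behaviour we make no claim.
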